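\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}

\title{Hardness and approximation for shortest paths\\ visiting lines in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The traveling salesman problem for lines asks for a shortest route that meets each of $m$ given lines in the plane.
A shortest closed route can be found in polynomial time.
We show that finding a shortest open path is NP-hard, and that this problem has a fully polynomial approximation scheme.
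For hardness, we construct six lines that admit two equally short routes, and we prove by weighted support inequalities that a chain of such gadgets encodes Subset Sum.
For approximation, we run a dynamic program over cyclic intervals of normal directions.
Hardness extends to rays, which settles the path case of a question of Dumitrescu, and to shortest watchman paths in simple polygons.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1994, Arkin and Hassin \cite{ah} studied the traveling salesman problem with neighborhoods, in which a route must meet each of a given set of regions. Lines in the plane are the basic example with unbounded regions. The route may be required to close up (a \emph{tour}), or its ends may be free (a \emph{path}). For lines, the tour problem has long been solved. In this paper we determine the complexity of the path problem.

\paragraph{Exact algorithms.}
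Jonsson \cite{jonsson} reduced the tour problem for lines to the watchman route problem, which asks for a shortest tour that sees all of a simple polygon. That problem has polynomial algorithms \cite{cjn,tan,delm}. Dumitrescu \cite[Section~4, Problem~(1)]{dum} asked whether a shortest tour or path for a set of rays can be found in polynomial time. A shortest tour for rays bounds a convex polygon of least perimeter that meets them all. Antoniadis, de Berg, Kisfaludi-Bak and Skarlatos \cite{abks} gave a polynomial algorithm for this polygon problem with segments as input. These methods use the convexity of an optimal tour, and they do not apply to paths.

\paragraph{Approximation.}
For paths visiting lines, Jonsson \cite{jonsson} obtained the ratio $2\sqrt2$. Dumitrescu \cite{dum} improved it to $1.42$ and obtained $2.24$ for rays. Antoniadis, Fleszar, Hoeksma and Schewior \cite{afhs} gave a $(1+\varepsilon)$-approximation for tours and paths visiting hyperplanes in any fixed dimension. Their scheme enumerates the polytopes on a grid, and its running time is not polynomial in $1/\varepsilon$. We know of no earlier hardness result for paths visiting lines or rays in the plane.

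\Cref{thm:main} separates paths from tours, unless $\mathrm P=\mathrm{NP}$. It also shows that the hardness for lines is confined to very high precision. \Cref{tab:summary} compares it with earlier work.

\begin{table}[!htbp]
\centering\small
\begin{tabular}{lll}
\toprule
Problem & Earlier work & This paper\\
\midrule
Tour visiting lines & polynomial \cite{jonsson} & \\
Path visiting lines & approximation scheme \cite{afhs} & NP-hard, fully polynomial scheme\\
Path visiting rays & ratio $2.24$ \cite{dum} & NP-hard\\
Watchman tour & polynomial \cite{cjn,tan,delm} & \\
Watchman path & polynomial algorithm announced \cite{cj} & NP-hard\\
\bottomrule
\end{tabular}
\caption{Results in the plane. The watchman problems are posed in simple polygons.}
\label{tab:summary}
\end{table}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] It is NP-hard to decide whether given lines in the plane can be visited by a path of length at most a given number. The same holds for rays, and for watchman paths in a simple polygon. All three statements remain true if one or both endpoints of the path are prescribed.
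\item[(ii)] Given lines in the plane and $\varepsilon\in(0,1]$, a path that visits them and has length at most $1+\varepsilon$ times the optimum can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{enumerate}
\end{theorem}

The statement on watchman paths conflicts with a conference paper of Carlsson and Jonsson \cite{cj}, which announced a polynomial algorithm for that problem. Unless $\mathrm P=\mathrm{NP}$, no such algorithm exists in the bit model, even if it need only return the length to a requested number of binary digits. We have not re-examined their argument and do not identify a faulty step.

The hardness proof adapts the method of Keller \cite[Section~4.3]{keller} for Moser's worm problem. He combines support inequalities with nonnegative multipliers, sums by parts along the path, and checks finitely many orders of the support contacts. Related certificates were used by Temerev and Doria \cite{td}. Keller needs only to exclude short paths. We arrange instead for two contact orders to have exactly equal certificates. A chain of $n$ such ties has $2^n$ competing orders, and a small change of the multipliers distinguishes them by a subset sum. The general plan of encoding choices in exponentially many nearly shortest paths goes back to Canny and Reif \cite{cr}, who used obstacles in three dimensions.

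The approximation scheme uses a second ingredient of Keller's proof. A shortest path through the vertices of a convex polygon has, at every moment, visited a consecutive block of them \cite[Lemma~4.1]{keller}. We combine this with dynamic programming on a grid, an approach used for closed polygons in \cite{abks}.

\Cref{sec:prelim} fixes notation. \Cref{sec:lb} contains the reduction and \cref{sec:ub} the approximation scheme. \Cref{sec:watch} treats watchman paths and completes the proof of \cref{thm:main}. \Cref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $|z|$ for the Euclidean norm of $z\in\R^2$, and $x(z),y(z)$ for its coordinates. All input numbers are rational and written in binary. Half-planes and polygons are closed sets.

\begin{definition}[Paths]
A \emph{path} is a continuous map $\gamma:[0,1]\to\R^2$ of finite length $\ell(\gamma)$. It may cross or retrace itself. It \emph{visits} a set if its image meets that set. A \emph{watchman path} of a simple polygon $\Pi$ is a path in $\Pi$ such that every point of $\Pi$ is joined to a point of the path by a segment in $\Pi$.
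\end{definition}

A path visits a line if and only if it visits both half-planes bounded by that line.

\begin{definition}[Contacts]
The \emph{normal} of the half-plane $H=\{z:u\cdot z\ge c\}$ is the direction of $u$. A \emph{support contact} of a path with $H$ is a point of the path that maximizes $u\cdot z$. If the path visits $H$, every such contact lies in $H$.
\end{definition}

We reduce from \emph{Subset Sum}, which is NP-complete \cite{karp}. An instance consists of positive integers $a_0,\ldots,a_{n-1}$ and a positive integer $a\le S=\sum_i a_i$. It is \emph{solvable} if
\[
 a_I:=\sum_{i\in I}a_i=a
\]
for some $I\subseteq\{0,\ldots,n-1\}$.

\section{The lower bound}\label{sec:lb}

Our paths will be nearly horizontal, so their length is governed by a quadratic energy. We first bound this energy in terms of contact orders (\cref{sec:energy}). We then build a gadget with two routes (\cref{sec:gadget}) and chain copies of it (\cref{sec:chain}). Finally we exclude all other routes (\cref{sec:orders}) and return to Euclidean length (\cref{sec:length}).

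\begin{theorem}\label{thm:lb}
From a Subset Sum instance with $n$ items, one can compute in polynomial time $6n+6$ half-planes and positive rationals $X$ and $L<L'$ with the following properties.
\begin{enumerate}
\item[(a)] If the instance is solvable, some path from $(0,0)$ to $(X,0)$ of length at most $L$ visits the boundary line of every half-plane.
\item[(b)] If it is not solvable, every path that visits all the half-planes has length greater than $L'$.
\end{enumerate}
The half-planes have distinct normals. Each boundary line is vertical, has slope $\pm1$, or has slope of absolute value at most $1/100$.
\end{theorem}

\subsection{Contacts and energy}\label{sec:energy}

The \emph{energy} of an absolutely continuous function $f$ on an interval is $\En(f)=\int (f')^2$. Since $\sqrt{1+t}\le1+t/2$, the graph of $\theta f$ over $[0,X]$ has length at most
\begin{equation}\label{eq:graph}
 X+\tfrac12\theta^2\En(f).
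\end{equation}

A \emph{track} $(p,b)$ is the line $y=px+b$. We write $[\sigma,c]$ for the line $2y=\sigma x+c$. Two tracks $(p,b)$ and $(p',b')$ with $p\ne p'$ cross at a point of the line $[p+p',b+b']$, which we call their \emph{mirror}.

\begin{lemma}[summation by parts]\label{lem:parts}
Let $x_0\le x_1\le\cdots\le x_{k+1}$, and let $f$ be absolutely continuous on $[x_0,x_{k+1}]$. Suppose that the reals $p_0,\ldots,p_k$ and $c_1,\ldots,c_k$ satisfy
\begin{equation}\label{eq:support}
 (p_{j-1}-p_j)\bigl(2f(x_j)-(p_{j-1}+p_j)x_j-c_j\bigr)\ge0
 \qquad(1\le j\le k).
\end{equation}
Put $\Phi(p,x)=2pf(x)-p^2x$. Then
\begin{equation}\label{eq:parts}
 \En(f)\ge\sum_{j=1}^k(p_{j-1}-p_j)c_j+\Phi(p_k,x_{k+1})-\Phi(p_0,x_0).
\end{equation}
Equality holds if $f$ has slope $p_j$ on each $[x_j,x_{j+1}]$ and all of \eqref{eq:support} are equalities.
\end{lemma}

\begin{proof}
Integrate $(f')^2\ge2p_jf'-p_j^2$ over $[x_j,x_{j+1}]$ and sum over $j$. This gives
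\[
 \En(f)\ge\sum_{j=0}^k\bigl(\Phi(p_j,x_{j+1})-\Phi(p_j,x_j)\bigr).
\]
For $1\le j\le k$, the two terms at $x_j$ combine to
\[
 (p_{j-1}-p_j)\bigl(2f(x_j)-(p_{j-1}+p_j)x_j\bigr)\ge(p_{j-1}-p_j)c_j.
\]
Under the stated conditions, every inequality used is an equality.
\end{proof}

We call the sum in \eqref{eq:parts} the \emph{value} of the data. Condition \eqref{eq:support} says that the graph lies on or above the line $[p_{j-1}+p_j,c_j]$ at $x_j$ if the slope drops there, and on or below it if the slope rises.

This lemma is the second-order form of Keller's estimate $\sum_jw_j\cdot(Q_{j+1}-Q_j)\le\ell$, valid for successive points $Q_j$ of a path and vectors $|w_j|\le1$. Take $Q_j=(x_j,\theta f(x_j))$ and $w_j=(1-\theta^2p_j^2/2,\theta p_j)$, whose norm is $1+O(\theta^4)$, and compare the terms of order $\theta^2$.

\subsection{The gadget}\label{sec:gadget}

The gadget has two small parameters $e,\beta\ge0$. Set
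\begin{equation}\label{eq:param}
 h=2098-\frac{2065}{2}\,e,\qquad \alpha=-\frac{1-e}{24-e}\,\beta .
\end{equation}
It consists of five upper half-planes $U_1,\ldots,U_5$ and one lower half-plane $K$, bounded by the following lines.
\[
\begin{aligned}
 U_1&:[27,\ 1], & U_2&:[5,\ 64+\alpha], & U_3&:[4,\ 67],\\
 U_4&:[3+e,\ h-1000], & U_5&:[1+e,\ h+1065+\alpha+\beta], & K&:[-6,\ -934].
\end{aligned}
\]
A \emph{route} follows five tracks, changing from each to the next where they cross. We use two routes.
\begin{center}\small
\begin{tabular}{cll}
\toprule
Route & Tracks $0,\ldots,4$ & Mirrors\\
\midrule
$\rA$ & $(14,0),\ (13,1),\ (-9,66),\ (3,-1000),\ (e,h)$ & $U_1,U_3,K,U_4$\\
$\rB$ & $(14,0),\ (-9,64+\alpha),\ (3,-998-\alpha),\ (1,1065+\alpha),\ (e,h+\beta)$ & $U_2,K,U_3,U_5$\\
\bottomrule
\end{tabular}
\end{center}
Adding consecutive tracks confirms the last column. The slope drops at each $U_j$ and rises at $K$. The value of a route is the value of its five slopes and four mirrors.

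Adding $(-1)^ju$ to the intercept of track $j$ leaves the mirrors and the value unchanged. We call the result the route with \emph{offset} $u$. It enters on the track $(14,u)$. It leaves on $(e,h+u)$ in case $\rA$ and on $(e,h+u+\beta)$ in case $\rB$.

\begin{lemma}[two routes]\label{lem:gadget}
If $e$, $\beta$ and $|u|$ are smaller than a suitable absolute constant, then both routes with offset $u$ have the following properties.
\begin{enumerate}
\item[(a)] The four corners have strictly increasing abscissas in $(1/2,1100)$.
\item[(b)] Each of the six half-planes contains a corner.
\item[(c)] The value is $V=12683+(3-e)(h-1000)=15977+O(e)$.
\end{enumerate}
\end{lemma}

The arithmetic is carried out in \cref{app:gadget}. Thus the two routes have the same value, and their exit tracks differ by a shift $\beta$ that we are free to choose.

\subsection{Chaining the gadgets}\label{sec:chain}

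Fix a Subset Sum instance. Let $C$ be a sufficiently large absolute integer constant. All constants implied by $O(\cdot)$ in this section are absolute and independent of $C$. Put
\[
 \lambda=Cn^3,\qquad e=\frac{14}{\lambda},\qquad
 \eta=\frac1{\lambda S},\qquad \beta_i=\eta a_i\lambda^{-i}\quad(0\le i<n).
\]
Define $o_0=0$ and $o_{i+1}=o_i+\lambda^ih$, so that $0\le o_i\lambda^{-i}=O(1/\lambda)$.

\paragraph{Local coordinates.}
Gadget $i$ has parameters $e,\beta_i$. We draw it in the coordinates $(\xi,\zeta)$ given by
\[
 x=\lambda^{2i}\xi,\qquad y=o_i+\lambda^i\zeta .
\]
This change of coordinates preserves energy. It acts on tracks and mirrors by
\begin{equation}\label{eq:global}
 (p,b)\mapsto(p\lambda^{-i},\,o_i+\lambda^ib),\qquad
 [\sigma,c]\mapsto[\sigma\lambda^{-i},\,2o_i+\lambda^ic].
\end{equation}
The \emph{window} of gadget $i$ is the range $1/\lambda\le\xi\le\lambda$, or equivalently $\lambda^{2i-1}\le x\le\lambda^{2i+1}$. The windows have disjoint interiors. Set
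\[
 X=\lambda^{2n-1},\qquad q=14\lambda^{-n},\qquad Y=qX+o_n+\eta a=O(\lambda^{n-1}).
\]
Call $f:[0,X]\to\R$ \emph{admissible} if it is absolutely continuous, $f(0)=0$, $f(X)=Y$, and its graph visits all $6n$ half-planes.

\paragraph{The function of a subset.}
Given $I\subseteq\{0,\ldots,n-1\}$, choose route $\rB$ in the gadgets $i\in I$ and route $\rA$ in the others. In gadget $i$ use the offset
\[
 u_i=\eta\lambda^{-i}\sum_{k\in I,\ k<i}a_k\le\frac1\lambda .
\]
By \eqref{eq:global}, the exit track of gadget $i$ is
\[
 \Bigl(14\lambda^{-i-1},\ o_{i+1}+\eta\sum_{k\in I,\ k\le i}a_k\Bigr).
\]
For $i<n-1$ this is the entry track of gadget $i+1$. By \cref{lem:gadget}, the routes therefore join to form a piecewise linear function $f_I$ on $[0,X]$ whose graph visits all $6n$ half-planes.

Denote its tracks by $(q_j,r_j)$ for $0\le j\le4n$. Its mirrors are $[q_{j-1}+q_j,\,r_{j-1}+r_j]$, and
\begin{equation}\label{eq:ends}
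 r_0=0,\qquad q_{4n}=q,\qquad r_{4n}=o_n+\eta a_I.
\end{equation}
In either route the slope differences sum to $14-e$. Hence \eqref{eq:global} and \cref{lem:gadget}(c) give
\begin{equation}\label{eq:W}
 \sum_{j=1}^{4n}(q_{j-1}-q_j)(r_{j-1}+r_j)
 =\sum_{i=0}^{n-1}\bigl(V+2o_i\lambda^{-i}(14-e)\bigr)=:W .
\end{equation}
The number $W$ does not depend on $I$. Our energy threshold is
\begin{equation}\label{eq:E}
 E=W+2qY-q^2X=15977n+O(n/\lambda).
\end{equation}

\begin{lemma}[solvable instances]\label{lem:yes}
If $a_I=a$, then $f_I$ is admissible and $\En(f_I)=E$.
\end{lemma}

\begin{proof}
By \eqref{eq:ends}, we have $f_I(0)=0$ and $f_I(X)=qX+o_n+\eta a=Y$. The equality case of \cref{lem:parts} and \eqref{eq:W} give the energy.
\end{proof}

\subsection{Excluding the other orders}\label{sec:orders}

An admissible function need not resemble any $f_I$. We show that, if its energy is close to $E$, its contacts nevertheless occur in the same order as the corners of some $f_I$. This is all that \cref{lem:parts} requires.

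\begin{lemma}[contact order]\label{lem:order}
Let $f$ be admissible with $\En(f)\le E+1$, and choose a support contact of its graph with each half-plane. The contacts of gadget $i$ lie in its window. Their abscissas are weakly increasing in the order $U_1,U_3,K,U_4$ or in the order $U_2,K,U_3,U_5$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{eq:E}, we have $|f(x)|\le\sqrt{\En(f)\,x}=O(\sqrt{nx})$. In the coordinates of gadget $i$, the graph is therefore a function $\zeta(\xi)$ with
\begin{equation}\label{eq:parabola}
 |\zeta(\xi)|=O\bigl(\sqrt{n\xi}+1/\lambda\bigr).
\end{equation}
Every point with $\xi\ge0$ in one of the six half-planes satisfies $|\zeta|\ge(1+\xi)/2$. For large $C$, \eqref{eq:parabola} gives $|\zeta(\xi)|<1/2$ when $\xi\le1/\lambda$, and $|\zeta(\xi)|<\xi/2$ when $\xi\ge\lambda$. So the six contacts lie in the window.

Let $t_1,\ldots,t_5$ and $t_K$ be their $\xi$-coordinates. Suppose that $t$ maximizes $2\zeta(\xi)-\sigma\xi$ and $t'$ maximizes $2\zeta(\xi)-\sigma'\xi$. Adding the two inequalities that express this gives $(\sigma-\sigma')(t'-t)\ge0$. The slopes of $U_1,\ldots,U_5$ decrease, so
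\[
 t_1\le t_2\le t_3\le t_4\le t_5 .
\]
Only the position of $t_K$ remains to be determined. In each of four cases, we apply \cref{lem:parts} on the window with the following data.
\begin{center}\small
\begin{tabular}{lllc}
\toprule
Position of $t_K$ & Contacts in order & Slopes & Value up to $O(1/\lambda)$\\
\midrule
$t_K<t_2$ & $K,U_2,U_5$ & $-10,\ 4,\ 1,\ e$ & $16431$\\
$t_2\le t_K<t_3$ & $U_2,K,U_3,U_5$ & $14,\ -9,\ 3,\ 1,\ e$ & $15977$\\
$t_3\le t_K<t_4$ & $U_1,U_3,K,U_4$ & $14,\ 13,\ -9,\ 3,\ e$ & $15977$\\
$t_4\le t_K$ & $U_4,K$ & $9+2e,\ -6-e,\ e$ & $22074$\\
\bottomrule
\end{tabular}
\end{center}
In each row, consecutive slopes sum to the coefficient $\sigma$ of the corresponding line. The slope drops at each $U_j$ and rises at $K$. Thus \eqref{eq:support} holds. The two middle values come from \cref{lem:gadget}(c), and the other two are
\[
 14\cdot934+3\cdot64+3163=16431,\qquad 15\cdot1098+6\cdot934=22074 .
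\]
The boundary terms are $2e\zeta(\lambda)-e^2\lambda$ and $2p_0\zeta(1/\lambda)-p_0^2/\lambda$. By \eqref{eq:parabola}, both are $O(\sqrt{n/\lambda})$.

If some gadget falls in the first or last row, summing over the windows gives
\[
 \En(f)\ge15977n+454-O\bigl(n\sqrt{n/\lambda}\bigr)=15977n+454-O(C^{-1/2}).
\]
For large $C$ this exceeds $E+1$, by \eqref{eq:E}. Hence every gadget falls in one of the two middle rows.
\end{proof}

Put $\delta=\eta^2/X$, so that $0<\delta<1$.

\begin{lemma}[unsolvable instances]\label{lem:no}
If the instance is not solvable, every admissible function has energy at least $E+\delta$.
\end{lemma}

\begin{proof}
We may assume that $\En(f)\le E+1$. In each gadget choose an order provided by \cref{lem:order}, and let $I$ be the set of gadgets in which it is the order of route $\rB$. The $4n$ selected contacts then occur in the order of the mirrors of $f_I$.

Let $t=\pm\eta/X$, with the sign of $a-a_I$. Apply \cref{lem:parts} on $[0,X]$ with
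\[
 p_j=q_j+(-1)^jt,\qquad c_j=r_{j-1}+r_j .
\]
The sums $p_{j-1}+p_j=q_{j-1}+q_j$ are unchanged. The differences
\[
 p_{j-1}-p_j=q_{j-1}-q_j+2(-1)^{j-1}t
\]
keep their signs, because $|q_{j-1}-q_j|\ge\lambda^{1-n}/2>2|t|$. So \eqref{eq:support} holds. By \eqref{eq:ends}, the alternating sum of the $c_j$ telescopes to
\[
 \sum_{j=1}^{4n}(-1)^{j-1}c_j=r_0-r_{4n}=-(o_n+\eta a_I).
\]
Using \eqref{eq:W}, \eqref{eq:E} and the definition of $Y$, we obtain
\begin{align*}
 \En(f)&\ge W-2t(o_n+\eta a_I)+2(q+t)Y-(q+t)^2X\\
 &=E+2t\eta(a-a_I)-t^2X .
\end{align*}
Since $|a-a_I|\ge1$, the right side is at least $E+\eta^2/X$.
\end{proof}

\subsection{From energy to length}\label{sec:length}

We now flatten the instance and add six half-planes that hold the ends of the path in place.

\paragraph{Removing the drift.}
Write the half-plane of gadget $i$ bounded by $[\sigma,c]$ as $\{g\ge0\}$, where $g=\pm\lambda^i(2\zeta-\sigma\xi-c)$. Then $g\le-1$ at both $(0,0)$ and $(X,Y)$. Indeed, at the origin $g=-2o_i-\lambda^ic$ for an upper half-plane, where $c\ge1$, and $g=2o_i-934\lambda^i$ for $K$. The point $(X,Y)$ has $\xi=\lambda^{2k+1}$ and $\zeta=O(\lambda^k)$ with $k=n-1-i$, so there $g\le\lambda^i(2|\zeta|-\xi)\le-1$.

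Apply the shear $(x,y)\mapsto(x,y-xY/X)$. It moves $(X,Y)$ to $(X,0)$ and lowers the energy of every admissible function by $Y^2/X=O(1/\lambda)$. From now on admissibility refers to the sheared instance. \Cref{lem:yes,lem:no} hold for it with the threshold $E_0=E-Y^2/X>0$.

Its half-planes are $\{g_j\ge0\}$ for $1\le j\le6n$, where $g_j$ is affine, its $y$-coefficient is $\pm2$, and
\begin{equation}\label{eq:margin}
 g_j(x,0)\le-1\qquad(0\le x\le X).
\end{equation}

\paragraph{The final instance.}
Let $M$ be the least integer that is at least $E_0+1$, $1/\delta$, and the absolute value of the $x$-coefficient of every $g_j$. Set
\[
 \theta=\frac1{100M^3},\qquad L=X+\tfrac12\theta^2E_0,\qquad
 L'=X+\tfrac12\theta^2\bigl(E_0+\delta/2\bigr).
\]
The final instance consists of the $6n$ half-planes $\{(x,\theta y):g_j(x,y)\ge0\}$ and the six half-planes
\begin{equation}\label{eq:aux}
 x\le0,\quad x\le y,\quad x\le-y,\qquad
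 x\ge X,\quad X-x\le y,\quad X-x\le-y .
\end{equation}

\begin{lemma}[flattening]\label{lem:flat}
If a path of length at most $L'$ visits these $6n+6$ half-planes, then some admissible function has energy less than $E_0+\delta$.
\end{lemma}

\begin{proof}
Put $\kappa=L'-X\le\theta^2M/2$. After reversing the path if necessary, it has a subarc from a point $A$ with $x(A)=0$ to a point $A'$ with $x(A')=X$. This subarc has length $\ell\in[X,X+\kappa]$, and the rest of the path has total length at most $\kappa$.

We first locate $A$ and $A'$. Every point $Q$ of the path satisfies
\begin{equation}\label{eq:near}
 |Q-A|\le x(Q)+2\kappa .
\end{equation}
On the subarc, this follows from $|Q-A|\le\ell-|A'-Q|\le\ell-X+x(Q)$. Before $A$, we have $|Q-A|\le\kappa$ and $x(Q)\ge-\kappa$. After $A'$, we have $|Q-A|\le X+\kappa$ and $x(Q)\ge X-\kappa$.

If $y(A)\ge0$, choose a point $Q$ of the path in the half-plane $x\le-y$. Otherwise choose one in $x\le y$. In both cases $|Q-A|\ge|y(A)|+x(Q)$. Hence $|y(A)|\le2\kappa$ by \eqref{eq:near}. The same argument, reflected in $x=X/2$, gives $|y(A')|\le2\kappa$.

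Parametrize the subarc at constant speed by $t\in[0,X]$, and write it as $(x(t),\theta w(t))$. The bounds $x(t)\le t\ell/X$ and $X-x(t)\le(X-t)\ell/X$ give $|x(t)-t|\le\kappa$. Also $\int_0^X(x')^2\ge X$ by Cauchy--Schwarz. Since $X\ge1$,
\[
 \theta^2\En(w)=\frac{\ell^2}{X}-\int_0^X(x')^2\le2\kappa+\kappa^2 .
\]
Subtract from $w$ the affine function that agrees with it at $0$ and $X$. The result $w_0$ vanishes at both ends, satisfies $|w_0-w|\le2\kappa/\theta$, and has
\begin{equation}\label{eq:w0}
 \En(w_0)\le\En(w)\le E_0+\delta/2+\theta^2M^2/4\le M .
\end{equation}

Every point $(x,\theta y)$ of the path lies within distance $\kappa$ of the subarc. So for some $t$ we have $|x-t|\le2\kappa$ and $|y-w_0(t)|\le3\kappa/\theta$. For each $j$, apply this to a point of the path in the $j$th half-plane. We obtain a parameter $t$ with
\[
 g_j(t,w_0(t))\ge-2\kappa M-6\kappa/\theta\ge-4\theta M .
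\]
Let $\mu=8\theta M\le1$ and $f=(1+\mu)w_0$. By \eqref{eq:margin},
\[
 g_j(t,f(t))=(1+\mu)\,g_j(t,w_0(t))-\mu\,g_j(t,0)\ge-8\theta M+\mu=0 .
\]
Thus $f$ is admissible. Finally, $(1+\mu)^2\le1+3\mu$ and \eqref{eq:w0} give
\[
 \En(f)\le E_0+\delta/2+25\theta M^2\le E_0+3\delta/4 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:lb}]
All numbers in the construction are rationals of polynomial bit length and can be computed in polynomial time.

If the instance is solvable, \cref{lem:yes} gives an admissible function $f$ of energy $E_0$. By \eqref{eq:graph}, the graph of $\theta f$ has length at most $L$. Its endpoints $(0,0)$ and $(X,0)$ account for all six lines in \eqref{eq:aux}. It starts outside each of the other half-planes, by \eqref{eq:margin}, and visits each of them. So it also visits their boundary lines. This proves (a). Part (b) follows from \cref{lem:no,lem:flat}.

By \eqref{eq:global}, the upper half-planes have distinct slopes, and so do the lower ones. Shearing and flattening preserve this. After flattening, these slopes have absolute value at most $\theta M/2\le1/100$. The six normals in \eqref{eq:aux} are therefore distinct from all the others.
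\end{proof}

\section{The upper bound}\label{sec:ub}

Let $m$ lines be given, and let $\OPT$ be the infimum of the lengths of paths that visit them. We restrict the visiting orders (\cref{sec:intervals}), restrict the vertices to a grid (\cref{sec:grid}), and optimize over what remains (\cref{sec:dp}).

\begin{theorem}\label{thm:ub}
A visiting path of length at most $(1+\varepsilon)\OPT$ can be computed with one linear program and $O(m^8/\varepsilon^6)$ further operations on numbers of polynomial bit length.
\end{theorem}

\subsection{Interval orders}\label{sec:intervals}

List the $2m$ half-planes bounded by the lines as $H_1,\ldots,H_{2m}$, in cyclic order of their normals. A permutation $\pi$ of the indices is an \emph{interval order} if each set $\{\pi(1),\ldots,\pi(k)\}$ is cyclically consecutive. The next lemma transfers the boundary-order argument of \cite[Lemma~4.1]{keller} from vertices to half-planes.

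\begin{lemma}[interval order]\label{lem:interval}
If $\gamma$ visits all the lines, there are an interval order $\pi$ and points $z_k\in H_{\pi(k)}$ on $\gamma$ such that $\sum_{k<2m}|z_{k+1}-z_k|\le\ell(\gamma)$.
\end{lemma}

\begin{proof}
Choose a support contact with each half-plane, and let $Q$ be the convex hull of these points. The vertices of $Q$ lie on $\gamma$. Hence a shortest polygonal path through all of them has length at most $\ell(\gamma)$.

Each prefix of this path is a consecutive set of vertices of $Q$. This is trivial if $Q$ has at most two vertices. Otherwise consider the first step at which it fails. Both neighbors of the new vertex are then unvisited, and the edge just traversed separates them. The rest of the path must pass from one side of this edge to the other, so a later edge crosses it. Reversing the part between two crossing edges gives a strictly shorter path, a contradiction.

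Assign each $H_j$ to a vertex of $Q$ that is extreme in the direction of its normal. If an entire edge is extreme, use its counterclockwise endpoint. The assigned vertex lies in $H_j$. The indices assigned to each vertex form a consecutive block, possibly empty, and the blocks follow the cyclic order of the vertices. Along the shortest path, each new nonempty block is therefore adjacent to the union of the earlier ones. List its indices starting from an adjacent end, and repeat the vertex once for each index. This defines $\pi$ and the points $z_k$. Vertices with empty blocks are skipped, which does not increase the length.
\end{proof}

\subsection{Choosing a grid}\label{sec:grid}

Write the lines as $u_j\cdot z=c_j$ with $\|u_j\|_1=1$. Then $|u_j\cdot z-c_j|$ is the $\ell_\infty$-distance from $z$ to line $j$. By linear programming, compute
\[
 s=\min_z\max_j|u_j\cdot z-c_j|.
\]
A square of side $2s$ centered at a minimizer meets every line, so the path along three of its sides visits every line. Conversely, each point of a visiting path $\gamma$ is within distance $\ell(\gamma)$ of every line. Hence
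\[
 s\le\OPT\le6s .
\]
If $s=0$, a single point is optimal. If all lines are parallel, a perpendicular segment is optimal. We exclude these cases.

A shortest path can lie far from this square when the lines are nearly parallel. We therefore try several grids. Number the lines so that $|\det(u_1,u_2)|$ is largest among all pairs. By Cramer's rule, every $u_j$ is a linear combination of $u_1,u_2$ with coefficients in $[-1,1]$. Put
\[
 N=\lceil19m/\varepsilon\rceil,\qquad\tau=s/N,\qquad D=\{k\tau:k\in\mathbb Z,\ |k|\le6N\}.
\]
An \emph{anchor} is a point $o$ with $u_1\cdot o-c_1\in D$ and $u_2\cdot o-c_2\in D$. Its \emph{grid} is $o+D^2$. A point is \emph{close} to a half-plane if their $\ell_\infty$-distance is at most $2\tau$. The \emph{cost} of a segment is its length rounded up to a multiple of $\tau$.

\begin{lemma}[rounding]\label{lem:round}
There are an anchor, an interval order $\pi$, and points $z'_1,\ldots,z'_{2m}$ in the grid of that anchor such that $z'_k$ is close to $H_{\pi(k)}$ for each $k$. The path through these points has total cost at most $\OPT+7m\tau$.
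\end{lemma}

\begin{proof}
Apply \cref{lem:interval} to a visiting path of length at most $\min\{6s,\OPT+\tau\}$. We have $|u_j\cdot z_1-c_j|\le6s$ for every $j$. So some anchor $o$ satisfies $|u_j\cdot(o-z_1)|\le\tau/2$ for $j=1,2$. It follows that $|u_j\cdot(o-z_1)|\le\tau$ for every $j$.

Round $z_k-z_1$ to a nearest point of $D^2$ and add $o$ to obtain $z'_k$. Then $|u_j\cdot(z'_k-z_k)|\le3\tau/2$ for every $j$, so $z'_k$ is close to $H_{\pi(k)}$. The cost of each of the $2m-1$ edges exceeds its original length by at most $(\sqrt2+1)\tau<3\tau$.
\end{proof}

\subsection{The dynamic program}\label{sec:dp}

For each anchor, form an acyclic directed graph. Its nodes are the pairs $(J,z)$, where $J$ is a nonempty cyclic interval of indices and $z$ is a grid point. The node $(\{j\},z)$ is initial if $z$ is close to $H_j$. A node is final if $J$ contains all indices.

There is an edge from $(J,z)$ to $(J\cup\{j\},z')$ if $j\notin J$, the set $J\cup\{j\}$ is a cyclic interval, and $z'$ is close to $H_j$. Its weight is the cost of the segment $zz'$, which is computed by an integer square root.

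\begin{proof}[Proof of \cref{thm:ub}]
There are $O(N^2)$ anchors, and each graph has $O(m^2N^4)$ edges. So a lightest path from an initial node to a final node, over all anchors, can be found in $O(m^2N^6)=O(m^8/\varepsilon^6)$ operations. By \cref{lem:round}, its weight is at most $\OPT+7m\tau$.

The corresponding polygonal path has a vertex close to each half-plane. Add a detour from that vertex to the half-plane and back, of length at most $4\sqrt2\,\tau<6\tau$. The new path visits all $2m$ half-planes and hence all the lines. Its length is at most
\[
 \OPT+19m\tau\le\OPT+\varepsilon s\le(1+\varepsilon)\OPT . \qedhere
\]
\end{proof}

\section{Watchman paths}\label{sec:watch}

We turn each half-plane of \cref{thm:lb} into a pocket of a large rectangle, following the idea of Jonsson's reduction for tours \cite{jonsson}.

\begin{lemma}[pockets]\label{lem:pockets}
From the output of \cref{thm:lb}, one can compute in polynomial time a simple polygon $\Pi$ with the following properties.
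\begin{enumerate}
\item[(a)] Every watchman path of $\Pi$ visits all the half-planes.
\item[(b)] Every path in the disk $\{|z|\le L\}$ that visits all the half-planes is a watchman path of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the half-planes by $H_j$. Choose a rational $\rho\ge\max\{1,L\}$ of polynomial bit length such that every boundary line meets the disk of radius $\rho$ about the origin. Let $d_j$ be the direction vector of $\partial H_j$ that has $H_j$ on its left and satisfies $\|d_j\|_\infty=1$. These vectors are distinct. Put
\[
 \varphi=\min_{j\ne k}\|d_j-d_k\|_\infty\le2,\qquad R=C'\rho/\varphi,
\]
where $C'$ is a sufficiently large absolute integer constant.

Let $A_j$ be the point at which $\partial H_j$, followed in direction $d_j$, leaves the rectangle $[-2R,2R]\times[-R,R]$. The nearly horizontal lines leave through the vertical sides, and the other lines leave through the horizontal sides. Thus
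\begin{equation}\label{eq:exit}
 A_j=\mu_jd_j+O(\rho),\qquad\mu_j\in\{R,2R\}.
\end{equation}
For large $C'$, these points are at distance more than $10$ from each other and from the corners. Let $v_j$ be the counterclockwise unit tangent of the rectangle at $A_j$. The normalization of $d_j$ gives $\det(d_j,v_j)=1$.

Attach to the rectangle the triangle $T_j$ with vertices
\[
 A_j,\qquad B_j=A_j+d_j,\qquad C_j=A_j+v_j .
\]
It lies in $H_j$ and meets the rectangle exactly in the segment $A_jC_j$. The triangles are pairwise disjoint, so their union with the rectangle is a simple polygon $\Pi$.

Near the midpoint of $A_jB_j$, the polygon coincides with $H_j$. This midpoint lies on $\partial H_j$, so it can be seen only from points of $H_j$. This proves (a).

For (b), note that the disk lies in the rectangle, and each point of the rectangle sees the whole rectangle. It suffices to show that every $z\in H_j$ with $|z|\le L$ sees $T_j$. Since $z\in H_j$,
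\[
 \det(A_j-z,\,B_j-z)=\det(d_j,\,z-A_j)\ge0 .
\]
By \eqref{eq:exit},
\[
 \det(C_j-z,\,B_j-z)=\det(C_j-z,\,d_j-v_j)=-\mu_j+O(\rho)<0 .
\]
Therefore $B_j$, and with it all of $T_j$, lies in the convex angle at $z$ spanned by $A_j$ and $C_j$. A segment from $z$ to a point of $T_j$ thus meets $A_jC_j$. Up to that point it lies in the rectangle, and afterwards it lies in $T_j$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Part (ii) is \cref{thm:ub}. For part (i), apply \cref{thm:lb} and use the threshold $L$. For lines, take the $6n+6$ boundary lines. For rays, replace each of these lines by a ray in it that contains its intersection with the square $[-L,L]^2$. For watchman paths, take the polygon of \cref{lem:pockets}.

If the Subset Sum instance is solvable, the path in \cref{thm:lb}(a) starts at the origin and so stays in the disk of radius $L$. It is feasible for all three problems. If the instance is not solvable, a feasible path for any of the three problems visits all the half-planes. Its length then exceeds $L'$ by \cref{thm:lb}(b). Both conclusions remain valid if we prescribe the endpoint $(0,0)$, or both endpoints $(0,0)$ and $(X,0)$.
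\end{proof}

\section{Conclusion}\label{sec:conclusion}

A shortest path visiting lines in the plane is NP-hard to find, but it can be approximated in fully polynomial time (\cref{thm:main}). Both facts concern the order of the support contacts. Along a convex tour this order is fixed by the normals. Along a path, the contacts on the two sides of the hull can interleave. \Cref{sec:lb} encodes Subset Sum in the choice of interleaving, and \cref{sec:ub} searches all interleavings once positions have been rounded. The gap $L'-L$ in the reduction has polynomial bit length, so the hardness does not rest on exact comparisons of sums of square roots.

\paragraph{Further directions.}
We have not shown that the problems in \cref{thm:main} belong to NP. Our approximation scheme covers lines only. A path whose convex hull meets a ray may still miss that ray, so a scheme for rays would need a replacement for \cref{lem:interval}. It is also natural to ask for a shortest path that meets every line through a given convex polygon. This involves infinitely many support inequalities, and our gadget does not directly apply.

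\appendix
\section{The gadget arithmetic}\label{app:gadget}

\begin{proof}[Proof of \cref{lem:gadget}]
First let $e=\beta=u=0$, so that $h=2098$ and $\alpha=0$. Intersecting consecutive tracks gives the corners
\begin{align*}
 \rA:&\quad(1,14),\quad\Bigl(\frac{65}{22},\frac{867}{22}\Bigr),\quad
 \Bigl(\frac{533}{6},-\frac{1467}{2}\Bigr),\quad\Bigl(\frac{3098}{3},2098\Bigr),\\
 \rB:&\quad\Bigl(\frac{64}{23},\frac{896}{23}\Bigr),\quad\Bigl(\frac{177}{2},-\frac{1465}{2}\Bigr),\quad
 \Bigl(\frac{2063}{2},\frac{4193}{2}\Bigr),\quad(1033,2098).
\end{align*}
In each list the abscissas increase strictly and lie in $(1/2,1100)$.

For all parameter values, each corner lies on its own mirror. This accounts for four of the six half-planes in each route. For the other two, we evaluate $2y-\sigma x-c$ at a corner.
\[
\begin{array}{c|cccc}
 \text{route and corner}&\rA,\ \text{second}&\rA,\ \text{fourth}&\rB,\ \text{first}&\rB,\ \text{third}\\ \hline
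 \text{half-plane}&U_2&U_5&U_1&U_4\\
 {[\sigma,c]}&[5,64]&[1,3163]&[27,1]&[3,1098]\\
 2y-\sigma x-c&1/22&1/3&41/23&1/2
\end{array}
\]
All these inequalities are strict. The corners and lines depend continuously on $e,\beta,u$, so (a) and (b) hold for small parameters.

For (c), the values of the two routes are
\begin{align*}
 V_{\rA}&=1\cdot1+22\cdot67+12\cdot934+(3-e)(h-1000)\\
 &=12683+(3-e)(h-1000),\\
 V_{\rB}&=23(64+\alpha)+12\cdot934+2\cdot67+(1-e)(h+1065+\alpha+\beta)\\
 &=12814+(1-e)(h+1065)+(24-e)\alpha+(1-e)\beta .
\end{align*}
Their difference is
\[
 V_{\rA}-V_{\rB}=(2h-4196+2065e)-\bigl((24-e)\alpha+(1-e)\beta\bigr).
\]
Both brackets vanish by \eqref{eq:param}. At $e=0$ the common value is $12683+3\cdot1098=15977$.
\end{proof}

\end{document}
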